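# A short proof of minimax optimality for linear functionals in nonparametric instrumental regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breunig and Johannes (2009) proved that a thresholded Galerkin estimator of a linear functional in nonparametric instrumental regression is minimax rate optimal in mean squared error. We give a short, self-contained proof for the same estimator. The upper bound follows from two elementary lemmas and one pointwise inequality. The proof also removes their cubic growth condition. For Sobolev classes, this lowers the required smoothness from $p\ge 3/2$ to $p>1$.

## 1. The theorem

We observe $n$ independent copies of $(Y,Z,W)$, where
$$Y=\varphi(Z)+U,\qquad E[U\mid W]=0,\qquad E[U^4\mid W]\le\sigma^4 .$$
Fix orthonormal bases $(e_j)$ of $L^2_Z$ and $(f_l)$ of $L^2_W$, and write $\psi_j=\langle\psi,e_j\rangle$ for $\psi\in L^2_Z$. We estimate $\ell=\langle h,\varphi\rangle$, where $h$ is known and
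$$\sum_j\gamma_j\varphi_j^2\le\rho,\qquad \sum_j\omega_jh_j^2\le\tau .$$
Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\|X\|_k=(E|X|^k)^{1/k}$. The constants $d,D,\Lambda,\Delta,\eta$ are at least $1$.

The weights $\gamma,\omega,\upsilon$ are positive sequences with first term $1$. The sequences $\gamma,\omega$ are nondecreasing and $\upsilon$ is nonincreasing. As in [1], the operator $T\psi=E[\psi(Z)\mid W]$, the weights and the dimension $m=m(n)$ satisfy
$$\|T\psi\|_2^2\le d\sum_j\upsilon_j\psi_j^2\quad\text{for all }\psi\in L^2_Z,\tag{L}$$
$$\upsilon_m\max_{j\le m}(\upsilon_j\omega_j)^{-1}\le\Lambda\max(\omega_m^{-1},\upsilon_m),\tag{W}$$
$$\Delta^{-1}\le \frac{\gamma_m}{n\upsilon_m}\le\Delta .\tag{B}$$
The rate is
$$R_n=\max\Big(\frac1{\gamma_m\omega_m},\frac1n\Big).$$

**The estimator.** Let $e,f,\bar h,\bar\varphi$ be the column vectors formed by the first $m$ terms of $(e_j),(f_l),(h_j),(\varphi_j)$. Put
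$$A=E[f(W)e(Z)^\top],\qquad \hat A=\frac1n\sum_{i=1}^n f(W_i)e(Z_i)^\top,\qquad \hat g=\frac1n\sum_{i=1}^nY_if(W_i).$$
Let $\alpha^2=n\max(1,4D\Delta/\gamma_m)$, and let $\Omega$ be the event that $\hat A$ is invertible and $\|\hat A^{-1}\|\le\alpha$. The estimator of [1] is
$$\hat\ell=\bar h^\top\hat A^{-1}\hat g\ \text{ on }\Omega,\qquad \hat\ell=0\ \text{ on }\Omega^c .$$

**Hypotheses for the upper bound.** Write $X_{lj}=f_l(W)e_j(Z)-E[f_l(W)e_j(Z)]$.

- **(H1)** $\Gamma=\sum_j\gamma_j^{-1}<\infty$, $A$ is invertible, and $\|\operatorname{diag}(\upsilon_1,\dots,\upsilon_m)^{1/2}A^{-1}\|^2\le D$.
- **(H2)** $E[e_j^2(Z)\mid W]\le\eta^2$ and $Ef_l^4(W)\le\eta^4$ for all $j,l$.
- **(H3)** $EX_{lj}^k\le k!\,\eta^k$ for all $j,l$ and all even $k\ge4$.

**Theorem.**

**(a) Upper bound.** *Assume (H1)–(H3) and put $K=\sigma+\eta\sqrt{\rho\Gamma}+\sqrt{d\rho}$. For every $n$ and all admissible $U,\varphi,h$,*
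$$\|\hat\ell-\ell\|_2\le K\sqrt{D\tau}\,\Big\{3\sqrt{\Lambda\Delta R_n}+21\,\eta\Delta\, m\exp\Big(-\frac{\gamma_m}{128D\Delta\eta^2m^2}\Big)\Big\}.\tag{1}$$
*If in addition*
$$m^2\log\big(\gamma_m\min(\omega_m,\upsilon_m^{-1})\big)=o(\gamma_m)\qquad(n\to\infty),\tag{G}$$
*then for all sufficiently large $n$,*
$$\sup_{U,\varphi,h}E|\hat\ell-\ell|^2\le10\,D\Lambda\Delta\,\tau K^2R_n.\tag{2}$$

**(b) Lower bound.** *Fix a law of $(Z,W)$ satisfying (L) and $E[e_j^4(Z)\mid W]\le\eta_0^4$ for all $j$. Let $\sigma_0>0$ and $\sigma\ge2\sigma_0+2\eta_0\sqrt\rho$. Every estimator $\breve\ell$, which may depend on $h$, satisfies*
$$\sup_{U,\varphi,h}E|\breve\ell-\ell|^2\ge\frac{\tau}{2\Delta}\min\Big(\frac{\sigma_0^2}{2d},\frac\rho\Delta\Big)R_n .$$

## 2. Previous work and what is new

**Relation to the original statement.** The main result of Breunig and Johannes [1] consists of a lower bound (Theorem 2.1) and a matching upper bound (Theorem 3.4). The theorem above contains both.

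- Their hypotheses for the upper bound imply (L), (W), (B) and (H1)–(H3).
- Their first two growth conditions together are equivalent to (G). Their third, $m^3=O(\gamma_m)$, is not needed here.
- They state the upper bound as an unspecified constant times $dD^2\Lambda\Delta\eta^4(\sigma^2+dD\Gamma)\rho\tau R_n$. Inequality (2) gives this with the constant $60\max(1,1/\rho)$.
- Part (b) is their lower bound with $1/2$ in place of $1/4$.

Section 5 also recovers their intermediate bound under eighth moments (Theorem 3.3).

**Known proofs.** The proof in [1] centres the estimator at the population Galerkin solution $A^{-1}E\hat g$. It needs three groups of auxiliary results:

- approximation and stability bounds for that solution in weighted norms (Lemma A.4);
- five moment bounds, of orders up to eight, using a moment inequality from Petrov's book (Lemma A.3);
- a deviation bound from Bernstein's inequality (Lemma A.5).

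Its second-order remainder costs a factor $m^3/\gamma_m$.

The authors' later paper [2] also treats fixed representers and adaptation. Its arXiv version is again set up around the Galerkin solution, and assumes $m^3\max(|\log R|,\log m)=o(\gamma_m)$, where $R$ is the rate. I know of no shorter proof of the mean squared error theorem.

Growth conditions of quadratic order in $m$ do appear in the sieve literature [3, 4]. There they yield rates in probability or limit distributions, which do not bound the mean squared error.

**What is new.** Two changes shorten the upper bound.

1. *Centre at the orthogonal projection of $\varphi$.* The residual is then biased, but its whole mean vector is of the same order as the noise in one coordinate. The population Galerkin solution and its stability analysis are not needed.
2. *Rotate the instruments so that the functional corresponds to the first row of $\hat A-A$.* An entrywise bound on a matrix controls one row better, by a factor $\sqrt m$, than it controls the whole matrix. On a single good event, the remainder is therefore bounded pointwise by a quantity of the same order as the linear term. No moment of $\|\hat A-A\|$ is needed, and the factor $m^3/\gamma_m$ never arises.

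**Borrowed ideas.** The vector $v$ below is a form of the sieve Riesz representer [1, 5]. Identity (7) is the usual linearisation of an instrumental variable estimator. A version retaining the direction of the functional appears in Xia, Wainwright and Newey [6, Theorem 2]. Lemma 2 is a Chernoff argument. Part (b) uses Le Cam's two-point method with the Gaussian construction of [1] and [7]; only the calculation is shortened.

## 3. Proof of the upper bound

Put
$$r=\sum_{j>m}\varphi_je_j,\qquad \Xi=\hat A-A,\qquad \varepsilon=\max\Big(\frac1n,\frac{\upsilon_m}{\gamma_m}\Big),$$
$$\xi=\hat g-\hat A\bar\varphi=\frac1n\sum_{i=1}^n\big(U_i+r(Z_i)\big)f(W_i).$$

For centred i.i.d. variables $V_i$ and even $k$,
$$\Big\|\frac1n\sum_{i=1}^nV_i\Big\|_k\le\frac{k}{2\sqrt n}\,\|V_1\|_k.\tag{3}$$
Indeed, a nonzero term in the expansion of $E(\sum_iV_i)^k$ involves at most $k/2$ distinct indices. There are at most $n^{k/2}(k/2)^k$ such terms, and each is at most $EV_1^k$ by Hölder's inequality.

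**Lemma 1.** *For every $u\in\mathbb R^m$, $\|u^\top\xi\|_2\le K\sqrt\varepsilon\,|u|$. Hence $\|\xi\|_2\le K\sqrt{m\varepsilon}$. Also $\|\xi\|_4\le8\eta K\sqrt{m\varepsilon}$.*

*Proof.* By Cauchy–Schwarz, $\sum_j|\varphi_j|\le\sqrt{\rho\Gamma}$. By Bessel's inequality and (L),
$$|E\xi|^2\le\|Tr\|_2^2\le d\sum_{j>m}\upsilon_j\varphi_j^2\le d\rho\,\varepsilon .$$

Let $|u|=1$ and $q=u^\top f(W)$, so that $Eq^2=1$. Conditioning on $W$ gives $\|Uq\|_2\le\sigma$ and $\|e_j(Z)q\|_2\le\eta$. Hence
$$\|u^\top\xi\|_2\le|E\xi|+\frac{\|(U+r(Z))q\|_2}{\sqrt n}\le\sqrt{d\rho\varepsilon}+\frac{\sigma+\eta\sqrt{\rho\Gamma}}{\sqrt n}\le K\sqrt\varepsilon .$$

The centred summand of the coordinate $\xi_l$ is $Uf_l(W)+\sum_{j>m}\varphi_jX_{lj}$. Its $L^4$ norm is at most $\sigma\eta+4\eta\sqrt{\rho\Gamma}$, because $\|X_{lj}\|_4\le\|X_{lj}\|_8\le4\eta$. By (3) and the bound on $E\xi$, we get $\|\xi_l\|_4\le8\eta K\sqrt\varepsilon$. Finally, $\|\xi\|_4^2\le\sum_{l\le m}\|\xi_l\|_4^2$. ∎

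**Lemma 2.** *For every unit vector $u\in\mathbb R^m$, every $j\le m$ and $0<t\le1/m$,*
$$P\big(|(u^\top\Xi)_j|>t\big)\le2\exp\big(-nt^2/(8\eta^2)\big).$$

*Proof.* The variable $(u^\top\Xi)_j$ is the average of $n$ independent copies of $X=\sum_lu_lX_{lj}$. We have $EX=0$ and $EX^2\le E(e_j(Z)\,u^\top f(W))^2\le\eta^2$. Since $\sum_l|u_l|\le\sqrt m$, Minkowski's inequality and (H3) give $EX^{2k}\le(2k)!\,(m\eta^2)^k$ for $k\ge2$.

Take $\lambda=t/(4\eta^2)$, so that $\lambda m\eta\le1/4$. The inequality $e^{-x}\ge1-x$ can be written as $e^x\le x+2\cosh x-1$. Therefore
$$Ee^{\pm\lambda X}\le1+\lambda^2\eta^2+2\sum_{k\ge2}(\lambda^2m\eta^2)^k\le1+\lambda^2\eta^2+4\lambda^4m^2\eta^4\le e^{2\lambda^2\eta^2}.$$
By Markov's inequality, each tail has probability at most $e^{-n\lambda t+2n\lambda^2\eta^2}=e^{-nt^2/(8\eta^2)}$. ∎

*Proof of part (a).* Put $v=(A^{-1})^\top\bar h$ and $s=\sqrt{\upsilon_m/D}\le1$. By (H1), $\|A^{-1}\|\le1/s$. By (B),
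$$2/s\le\alpha,\qquad \varepsilon\le\Delta\min(1/n,\ \upsilon_m/\gamma_m),\qquad\alpha^2\varepsilon\le4D\Delta^2.\tag{4}$$
Using (H1), (W) and (4) for the first bound, and Cauchy–Schwarz for the second,
$$\varepsilon|v|^2\le\varepsilon D\sum_{j\le m}\frac{h_j^2}{\upsilon_j}\le D\tau\Lambda\max\Big(\frac{\varepsilon}{\omega_m\upsilon_m},\varepsilon\Big)\le D\tau\Lambda\Delta R_n,\qquad\langle h,r\rangle^2\le\rho\tau R_n.\tag{5}$$

**Step 1: the good event.** Choose a nonrandom orthonormal basis $u_1,\dots,u_m$ of $\mathbb R^m$ with $v=|v|u_1$. Let
$$\mathcal G=\big\{|(u_k^\top\Xi)_j|\le s/(2m)\ \text{ for all }j,k\le m\big\}.$$
Lemma 2, a union bound and (B) give
$$P(\mathcal G^c)\le2m^2\exp\Big(-\frac{\gamma_m}{32D\Delta\eta^2m^2}\Big).\tag{6}$$
On $\mathcal G$, sum the squared entries first over all rows and then over the first row only. This gives
$$\|\Xi\|\le\frac s2,\qquad|\Xi^\top v|\le\frac{s|v|}{2\sqrt m}.$$
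The first inequality implies $|\hat Ay|\ge|Ay|-|\Xi y|\ge s|y|/2$ for all $y$. Thus $\|\hat A^{-1}\|\le2/s\le\alpha$ on $\mathcal G$, and so $\mathcal G\subset\Omega$.

**Step 2: a pointwise inequality.** On $\Omega$, let $x=\hat A^{-1}\xi$. Then $Ax=\xi-\Xi x$, so
$$\hat\ell-\ell+\langle h,r\rangle=\bar h^\top x=v^\top Ax=v^\top\xi-(\Xi^\top v)^\top x.\tag{7}$$
There are three cases.

- On $\mathcal G$, we have $|x|\le2|\xi|/s$, so $|(\Xi^\top v)^\top x|\le|v||\xi|/\sqrt m$.
- On $\Omega\setminus\mathcal G$, we have $|\bar h^\top x|\le\sqrt\tau\,\alpha|\xi|$.
- On $\Omega^c$, we have $|\hat\ell-\ell|=|\ell|\le\sqrt{\rho\tau}$.

In every case,
$$|\hat\ell-\ell|\le|\langle h,r\rangle|+|v^\top\xi|+\frac{|v||\xi|}{\sqrt m}+\sqrt\tau\,\big(\sqrt\rho+\alpha|\xi|\big)\mathbf 1_{\mathcal G^c}.\tag{8}$$

**Step 3: take $L^2$ norms.** By Lemma 1 and (5), each of the first three terms in (8) has norm at most $K\sqrt{D\tau\Lambda\Delta R_n}$. By Hölder's inequality, Lemma 1 and (4), the last term has norm at most
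$$\sqrt\tau\,\big(\sqrt\rho+\alpha\|\xi\|_4\big)P(\mathcal G^c)^{1/4}\le17\,\eta\Delta K\sqrt{D\tau m}\;P(\mathcal G^c)^{1/4}.$$
Inserting (6) proves (1), since $17\cdot2^{1/4}<21$.

Now assume (G). By (B), $m\to\infty$, and then $\gamma_m\to\infty$ because $\Gamma<\infty$. So (G) gives $\gamma_m/m^2\to\infty$. By (B) again, $R_n^{-1}\le\Delta\gamma_m\min(\omega_m,\upsilon_m^{-1})$. Since $m^2\le\gamma_m$ eventually, (G) yields $\log(m^2/R_n)=o(\gamma_m/m^2)$. The second term in the braces of (1) is therefore $o(\sqrt{R_n})$. It does not depend on $U,\varphi,h$, so (2) follows. ∎

## 4. Proof of the lower bound

Let $\kappa=\min(\sigma_0^2/(2d),\rho/\Delta)$. For $j\in\{1,m\}$ put
$$c=\sqrt{\kappa/(n\upsilon_j)},\qquad\varphi_\pm=\pm c\,e_j,\qquad h=\sqrt{\tau/\omega_j}\;e_j .$$
These functions are admissible, because $c^2\le\gamma_jc^2\le\kappa\gamma_m/(n\upsilon_m)\le\rho$. The functional takes the values $\pm\theta$, where $\theta=\sqrt{\kappa\tau/(n\upsilon_j\omega_j)}$.

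Let $V$ be standard normal and independent of $(Z,W)$. Consider the two models
$$Y=\pm c\,(Te_j)(W)+\sigma_0V .$$
The errors $U_\pm=\sigma_0V\mp c\,(e_j(Z)-(Te_j)(W))$ have conditional mean zero given $W$. Their conditional $L^4$ norms are at most $2\sigma_0+2\eta_0\sqrt\rho\le\sigma$, so they too are admissible.

Let $p_\pm$ be the densities of the sample with respect to $(\text{Lebesgue}\otimes P_{Z,W})^{\otimes n}$. A Gaussian integral, Jensen's inequality and (L) give
$$\int\sqrt{p_+p_-}=\Big(E\exp\Big(-\frac{c^2(Te_j)^2(W)}{2\sigma_0^2}\Big)\Big)^n\ge\exp\Big(-\frac{nc^2d\upsilon_j}{2\sigma_0^2}\Big)\ge e^{-1/4}.$$
Integrate $2\theta\le|\breve\ell-\theta|+|\breve\ell+\theta|$ against $\sqrt{p_+p_-}$ and apply Cauchy–Schwarz:
$$2\theta e^{-1/4}\le\big(E_+|\breve\ell-\theta|^2\big)^{1/2}+\big(E_-|\breve\ell+\theta|^2\big)^{1/2}.$$
So one of the two risks is at least $e^{-1/2}\theta^2\ge\theta^2/2$.

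For $j=1$ we have $\theta^2=\kappa\tau/n$. For $j=m$, (B) gives $\theta^2\ge\kappa\tau/(\Delta\gamma_m\omega_m)$. The better of these two choices proves (b). ∎

## 5. Complements

The proof of the theorem is complete. We record three by-products.

**Sobolev classes.** Let $\gamma_j=j^{2p}$, $\omega_j=j^{2q}$ and $\upsilon_j=j^{-2a}$, with $q\ge0$ and $a>0$. Then (W) holds with $\Lambda=1$, and (B) holds with $m\asymp n^{1/(2p+2a)}$. Both (G) and $\Gamma<\infty$ hold for $p>1$. Under the remaining hypotheses, $\hat\ell$ therefore attains the minimax rate
$$\max\big(n^{-(p+q)/(p+a)},\,n^{-1}\big)$$
for every $p>1$. Theorem 4.2 of [1] requires $p\ge3/2$.

**Eighth moments only ([1, Theorem 3.3]).** Assume (H3) only for $k=8$, which is all that Lemma 1 uses. Put
$$\mathcal B=\{\|\Xi\|>s/2\},\qquad\pi=P(\mathcal B)=P\big(\|\Xi\|^2>\upsilon_m/(4D)\big).$$
As in Step 1, $\|\hat A^{-1}\|\le2/s$ off $\mathcal B$, so (7) gives
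$$|\hat\ell-\ell|\le|\langle h,r\rangle|+|v^\top\xi|+|v|\,\|\Xi\|\,|\xi|\,\big(2/s+\alpha\mathbf 1_{\mathcal B}\big)+\sqrt{\rho\tau}\,\mathbf 1_{\mathcal B}.$$
Applying (3) to each entry gives $(E\|\Xi\|^8)^{1/8}\le16\eta m/\sqrt n$. By Hölder's inequality with exponents $8,4,8$, the third term has $L^2$ norm at most
$$128\,\eta^2K|v|\sqrt\varepsilon\,\frac{m^{3/2}}{\sqrt n}\Big(\frac2s+\alpha\pi^{1/8}\Big)\le256\,\eta^2K|v|\sqrt{\varepsilon D\Delta}\;m^{3/2}\big(\gamma_m^{-1/2}+\pi^{1/8}\big).$$
With (5) and Lemma 1, we obtain, for a numerical constant $C$,
$$E|\hat\ell-\ell|^2\le C\eta^4D^2\Delta^2\Lambda\tau K^2\Big\{\big(1+m^3/\gamma_m+m^3\pi^{1/4}\big)R_n+\pi\Big\}.$$
This implies Theorem 3.3 of [1], which is also stated up to a constant factor.

**A fixed representer.** As in [2], suppose only that $0<H^2=\sum_jh_j^2/\gamma_j<\infty$, and interpret $\langle h,\varphi\rangle$ as $\sum_jh_j\varphi_j$. Put
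$$R_n^h=\max\Big(\varepsilon\sum_{j\le m}\frac{h_j^2}{\upsilon_j},\ \sum_{j>m}\frac{h_j^2}{\gamma_j}\Big).$$
Section 3 uses four bounds involving $h$. They now read
$$\varepsilon|v|^2\le DR_n^h,\qquad\langle h,r\rangle^2\le\rho R_n^h,\qquad|\bar h|^2\le\gamma_mH^2,\qquad\ell^2\le\rho H^2 .$$
So (8) holds with $\gamma_mH^2$ in place of $\tau$, and Step 3 gives
$$\|\hat\ell-\ell\|_2\le K\sqrt D\,\Big\{3\sqrt{R_n^h}+21\,\eta\Delta H\,m\sqrt{\gamma_m}\,\exp\Big(-\frac{\gamma_m}{128D\Delta\eta^2m^2}\Big)\Big\}.$$
Since $\log\gamma_m=2\log m+\log(\gamma_m/m^2)$, the mean squared error is $O(R_n^h)$ whenever
$$m^2\max(|\log R_n^h|,\log m)=o(\gamma_m).$$
For large $n$ we have $\alpha=\sqrt n$, the threshold used in [2]. This recovers the non-adaptive rate of [2] with $m^2$ in place of $m^3$ in its growth condition.
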